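\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Cd}[1]{C^{\mathrm{dia}}_{#1}}

\title{The extremal number of a fixed cycle with all diagonals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Answering a question of Erd\H{o}s from 1975, Brada\v{c}, Methuku and Sudakov showed that $Cn^{3/2}$ edges force an $n$-vertex graph to contain some cycle together with all of its diagonals. The length of their cycle may grow with $n$, and they asked whether it can be fixed in advance.

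We prove that it can: for every odd $\ell\ge 9$, the cycle of length $2\ell$ with all diagonals has extremal number $\Theta(n^{3/2})$. This is false when $\ell$ is even or $\ell=3$. For the two remaining values $\ell=5$ and $\ell=7$ we obtain the upper bounds $O(n^{13/8})$ and $O(n^{8/5})$. Our proof also shows that the hexagonal prism has extremal number $\Theta(n^{3/2})$, a case left open by Gao, Janzer, Liu and Xu.
\end{abstract}

\section{Introduction}

The \emph{extremal number} $\ex(n,F)$ of a graph $F$ is the largest number of edges in an $n$-vertex graph with no copy of $F$. For most bipartite graphs $F$, even its order of magnitude is unknown. In this paper we determine this order for all but two of the bipartite graphs obtained from a cycle by adding its diagonals.

Two classical results frame the problem. The upper bound of K\H{o}v\'ari, S\'os and Tur\'an~\cite{KST} and the constructions of Erd\H{o}s, R\'enyi and S\'os~\cite{ERS} and Brown~\cite{Brown} give $\ex(n,C_4)=\Theta(n^{3/2})$ and $\ex(n,K_{3,3})=\Theta(n^{5/3})$. Let $\Cd{2\ell}$, also called a M\"obius ladder, consist of a cycle $x_1\dots x_{2\ell}$ and its $\ell$ \emph{diagonals} $x_ix_{i+\ell}$. This graph always contains $C_4$, and $\Cd{6}=K_{3,3}$. When $\ell$ is even it is not bipartite, so its extremal number is quadratic.

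In 1975, Erd\H{o}s~\cite{Erdos} asked how many edges force a copy of $\Cd{2\ell}$ for at least one value of $\ell$. Brada\v{c}, Methuku and Sudakov~\cite{BMS} proved that the answer is $\Theta(n^{3/2})$. Their argument produces some $\ell=O(\log n)$ which depends on the host graph, so it does not bound the extremal number of any single graph. They asked \cite[Problem 5.1]{BMS} whether $\ex(n,\Cd{2\ell})=O(n^{3/2})$ for every sufficiently large (necessarily odd) $\ell$. We show that this holds from $\ell=9$ onwards.

\begin{theorem}\label{thm:main}
For every odd $\ell\ge 9$, we have $\ex(n,\Cd{2\ell})=\Theta_\ell(n^{3/2})$.
\end{theorem}

In particular, there is an absolute constant $C$ such that $Cn^{3/2}$ edges force a cycle of length exactly $18$ with all diagonals. This implies the theorem of~\cite{BMS}, which our proof does not use.

The same argument applies to the prism $C_\ell\square K_2$, the untwisted counterpart of $\Cd{2\ell}$. Gao, Janzer, Liu and Xu~\cite{GJLX} proved that its extremal number is $\Theta(n^{3/2})$ for even $\ell\ge 8$, while for $\ell=6$ they obtained the bound $O(n^{21/13}(\log n)^{24/13})$. We settle this case too.

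\begin{theorem}\label{thm:prism}
For every even $\ell\ge 6$, we have $\ex(n,C_\ell\square K_2)=\Theta_\ell(n^{3/2})$.
\end{theorem}

The lower bounds in both theorems come from $C_4$-free graphs. We have not been able to decide whether Theorem~\ref{thm:main} extends to $\ell=5$ and $\ell=7$. For these values we prove the following.

\begin{theorem}\label{thm:short}
We have $\ex(n,\Cd{10})=O(n^{13/8})$ and $\ex(n,\Cd{14})=O(n^{8/5})$.
\end{theorem}

\textbf{Related results.} The only earlier upper bounds that we know for a fixed odd $\ell\ge5$ come from general theorems. Since $\Cd{2\ell}$ is $3$-regular and bipartite, results of F\"uredi~\cite{Furedi} and of Alon, Krivelevich and Sudakov~\cite{AKS} give $O(n^{5/3})$. Since it contains no $K_{3,3}$, a theorem of Sudakov and Tomon~\cite{ST} improves this to $o(n^{5/3})$.

We use several ideas from earlier work. From~\cite{BMS} we take the reformulation of the problem in terms of proper odd cycles in the $C_4$-graph, although we deal with parity by a local construction instead of by expansion. From~\cite{GJLX} we take the observation that a ladder between the neighbourhoods of two adjacent vertices closes up, and the idea of counting ladders with weights. Part (i) of our Lemma~\ref{lem:link} is a variant of a lemma in that paper. The random ladders below arise by resampling vertices of a random walk. This device is familiar from work on Sidorenko's conjecture (see~\cite{CKLL}), and Wang and Yang~\cite{WY} recently used it to embed products of trees.

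\textbf{Notation.} For vertices $x_1,\dots,x_k$ of a graph $G$, not necessarily distinct, $N(x_1,\dots,x_k)$ is their common neighbourhood and $d_G(x_1,\dots,x_k)$ is its size. We write $e(G)$ for the number of edges of $G$, and we identify an edge with the set of its two ends. The length of a path is its number of edges.

For $\ell\ge3$, let $B_\ell$ be the bipartite graph with vertices $u_i,v_i$ for $i\in\mathbb{Z}_\ell$, in which $u_i$ is adjacent to $v_{i-1},v_i,v_{i+1}$. If $\ell$ is odd, then $u_1v_2u_3\dots u_\ell v_1u_2\dots v_\ell$ is a cycle whose diagonals are the edges $u_iv_i$, so $B_\ell=\Cd{2\ell}$. If $\ell$ is even, then $B_\ell=C_\ell\square K_2$.

\textbf{Organisation of the paper.} Section~\ref{sec:overview} outlines the argument, and Section~\ref{sec:links} contains two deterministic lemmas. We prove Theorems~\ref{thm:main} and~\ref{thm:prism} in Section~\ref{sec:proof} and Theorem~\ref{thm:short} in Section~\ref{sec:short}. Section~\ref{sec:concluding} discusses what remains open.

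\section{Overview of the proof}\label{sec:overview}

We may assume that the host graph $G$ is bipartite and $d$-regular, with parts of size $n$, and that $\lambda=d^2/n$ is large. We use the following terminology from~\cite{BMS}.

\begin{defn}[$C_4$-graph, proper paths]
The \emph{$C_4$-graph} $\Gamma$ of a bipartite graph $G$ has vertex set $E(G)$, two edges of $G$ being adjacent when they are opposite edges of a four-cycle. A path or cycle in $\Gamma$ is \emph{proper} if its vertices are pairwise disjoint edges of $G$.
\end{defn}

A proper cycle of length $\ell$ in $\Gamma$ gives a copy of $B_\ell$ in $G$. We find one in two stages.

In the first stage we define a random path $e_1e_2e_3e_4$ in $\Gamma$. We show that, with probability bounded away from zero, $e_1$ and $e_4$ can be joined by a proper path of any prescribed odd length $k\ge3$ whose interior avoids any prescribed bounded set of vertices. The key point is that the pair $(e_1,e_4)$ does not pin down any vertex $w$ of $e_2\cup e_3$. Roughly speaking, the triple $(e_1,w,e_4)$ is spread over $nd^4$ values, while the pair $(e_1,e_4)$ has only $n^2d^2=nd^4/\lambda$ possible values. As $\lambda$ may be merely a large constant, we cannot lose even a logarithmic factor here. We avoid such losses by exploiting the symmetries of the random path, and by showing that in a $B_\ell$-free graph the relevant \emph{triples} of vertices usually have a bounded number of common neighbours.

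This already gives the even prisms. In the second stage we change the parity. By averaging, we can fix $e_2=f$ and $e_4=z$ so that far more than $d$ choices of $e_1$ are joined to $z$ in the above robust way. These choices are edges of $G$ on a set of at most $2d$ vertices, so they contain a path of length five. Using the two ends of $f$, we can join the first and last edges of this path by a proper path of length \emph{three} in $\Gamma$. Joining these two edges to $z$ by paths of lengths $3$ and $\ell-6$ completes a proper cycle of length $\ell$.

\section{Links}\label{sec:links}

Throughout this section, $G$ is a bipartite graph and $\Gamma$ is its $C_4$-graph.

\begin{defn}[Link]
The \emph{link} $L(f)$ of an edge $f=uv$ of $G$ is the bipartite subgraph of $G$ induced between $N(u)\setminus\{v\}$ and $N(v)\setminus\{u\}$.
\end{defn}

The edges of $L(f)$ are exactly the neighbours of $f$ in $\Gamma$, so any two of them are joined in $\Gamma$ by a path of length two. The next lemma shows that certain pairs are also joined by a path of length three.

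\begin{lemma}\label{lem:switch}
Let $x_1x_2\dots x_6$ be a path in $L(f)$. Then $\Gamma$ contains a proper path of length three from $x_1x_2$ to $x_5x_6$ which uses only $x_1,\dots,x_6$ and the ends of $f$.
\end{lemma}
\begin{proof}
Write $f=uv$, where $u$ is adjacent to $x_1,x_3,x_5$ and $v$ is adjacent to $x_2,x_4,x_6$. The edges
\[ x_1x_2,\qquad x_3u,\qquad vx_4,\qquad x_5x_6 \]
are pairwise disjoint. They form a path in $\Gamma$ because $x_1x_2x_3u$, $x_3uvx_4$ and $vx_4x_5x_6$ are four-cycles.
\end{proof}

Next we show that links in a $B_\ell$-free graph are sparse and have few pairs of large codegree. Call a pair of distinct vertices \emph{heavy} in a graph $L$ if it has at least $2\ell$ common neighbours in $L$.

\begin{lemma}\label{lem:link}
Suppose that $G$ is $B_\ell$-free. Let $L$ be a subgraph of a link $L(f)$, with parts $A$ and $B$ in either order.
\begin{itemize}
\item[$\mathrm{(i)}$] We have $e(L)\le |A|\sqrt{\ell|B|}+3\ell|B|$.
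\item[$\mathrm{(ii)}$] At most $e(L)$ pairs in $A$ are heavy in $L$, and at most $2\ell e(L)$ paths of length two in $L$ join such a pair.
\end{itemize}
\end{lemma}
\begin{proof}
We first show that every set $\mathcal H$ of unordered pairs of vertices of $A$ satisfies
\begin{equation}\label{eq:cherries}
\sum_{\{a,a'\}\in\mathcal H} d_L(a,a')\le \ell|\mathcal H|+\ell e(L).
\end{equation}
The left-hand side counts the paths $aba'$ in $L$ with $\{a,a'\}\in\mathcal H$. As long as some pair is the pair of ends of between $1$ and $\ell$ of the remaining paths, or some edge lies in between $1$ and $\ell$ of them, discard those paths. At most $\ell|\mathcal H|+\ell e(L)$ paths are discarded, so it suffices to show that none survives.

Suppose otherwise, and let $a_1b_1$ be an edge of a surviving path, with $a_1\in A$. Assume that $i\le\ell-2$ and that we have found a proper path $a_1b_1,\dots,a_ib_i$ in $\Gamma$ such that $a_ib_i$ lies in a surviving path. This edge lies in more than $\ell$ surviving paths, so we can choose one, $a_ib_ia_{i+1}$, in which $a_{i+1}$ is a new vertex. More than $\ell$ surviving paths join $a_i$ to $a_{i+1}$, so we can choose one, $a_ib_{i+1}a_{i+1}$, in which $b_{i+1}$ is new. Now $a_{i+1}b_{i+1}$ extends the proper path. Eventually we obtain a proper path whose $\ell-1$ vertices are edges of $L(f)$. Together with $f$ it forms a proper cycle of length $\ell$, a contradiction. This proves~\eqref{eq:cherries}.

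For (i), we may assume that $B$ is non-empty. Taking $\mathcal H$ to consist of all pairs, convexity gives
\[ \frac{e(L)^2}{|B|}\le\sum_{b\in B}d_L(b)^2=e(L)+2\sum_{\{a,a'\}\in\mathcal H}d_L(a,a')\le \ell|A|^2+(2\ell+1)e(L), \]
which implies the bound. For (ii), let $\mathcal H$ consist of the heavy pairs in $A$. The left-hand side of~\eqref{eq:cherries} is at least $2\ell|\mathcal H|$. Hence $|\mathcal H|\le e(L)$, and the right-hand side is at most $2\ell e(L)$.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:prism}}\label{sec:proof}

We pass to a regular host graph using the following form of the Erd\H{o}s--Simonovits regularisation lemma.

\begin{theorem}[Chakraborti, Janzer, Methuku and Montgomery {\cite[Theorem 1.15]{CJMM}}]\label{thm:regular}
For every $0<\alpha<1$ there is $\beta>0$ with the following property. If $c>0$ and $n$ is sufficiently large in terms of $\alpha$ and $c$, then every $n$-vertex graph with at least $cn^{1+\alpha}$ edges has a regular subgraph with $m\ge n^\beta$ vertices and at least $\beta cm^{1+\alpha}$ edges.
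\end{theorem}

Fix $\ell\ge5$ and $1/2\le\alpha<1$, and suppose that $\ex(n,B_\ell)$ is not $O(n^{1+\alpha})$. For Theorems~\ref{thm:main} and~\ref{thm:prism} we take $\alpha=1/2$; other values are needed in Section~\ref{sec:short}. Take bipartite subgraphs with at least half of the edges and apply Theorem~\ref{thm:regular} with larger and larger $c$. This gives a sequence of $B_\ell$-free, $d$-regular bipartite graphs $G$, with parts $X$ and $Y$ of size $n$, along which $d/n^\alpha\to\infty$. Put
\[ \lambda=d^2/n \qquad\text{and}\qquad \omega=(d/n^\alpha)^{1/4}, \]
so that $d\ge\lambda\ge\omega^8\to\infty$. All asymptotic notation refers to this sequence, and we assume that $G$ is sufficiently far along it. As before, $\Gamma$ is the $C_4$-graph of $G$.

A statement holds \emph{with high probability (whp) on} an event $F$ if the probability that $F$ occurs and the statement fails is $o(1)$. We omit ``on $F$'' when $F$ is the whole space. All our probability spaces are finite, and all outcomes have positive probability. For a random variable $Z$, let $p(Z)$ be the random variable which equals $\P(Z=z)$ when $Z=z$, and let $p(A\mid Z)=p(A,Z)/p(Z)$. A random vertex $w$ is \emph{spread given $Z$ on $F$} if there is a deterministic $\eta=o(1)$ such that $p(w\mid Z)\le\eta$ whp on $F$. We need three elementary facts.

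\begin{lemma}\label{lem:count}
If $A$ always lies in a set of size $m(Z)$ determined by $Z$, then whp $p(Z)\le\omega\, m(Z)\,p(A,Z)$.
\end{lemma}
\begin{proof}
Given $Z=z$, the inequality fails only for values of $A$ whose conditional probability is less than $1/(\omega m(z))$. These have total conditional probability at most $1/\omega$.
\end{proof}

\begin{lemma}\label{lem:avoid}
Fix $r$ and $s$, and let $w_1,\dots,w_r$ be random vertices which are spread given $Z$ on $F$. Then whp on $F$ the value $z$ of $Z$ has the following property: for every set $W$ of at most $s$ vertices, some outcome in $F$ satisfies $Z=z$ and $w_1,\dots,w_r\notin W$.
\end{lemma}
\begin{proof}
For each $z$ without this property, fix a set $W(z)$ witnessing the failure, and put $W(z)=\emptyset$ for all other $z$. If $F$ occurs and the property fails, then $w_i\in W(Z)$ for some $i$. For each $i$ and $\eta$, the probability that $w_i\in W(Z)$ and $p(w_i\mid Z)\le\eta$ is at most $s\eta$. The lemma follows from the definition of being spread.
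\end{proof}

\begin{lemma}\label{lem:compare}
Let $A$ and $A'$ be independent and identically distributed conditionally on $Z$, and let $F$ be an event such that $\P(F\mid Z,A,A')$ does not depend on $A'$. Then for every real-valued function $g$,
\[ \P\big(F\text{ and }g(Z,A')\le g(Z,A)\big)\ge \P(F)^2/2. \]
\end{lemma}
\begin{proof}
Write $\phi(Z,A)=\P(F\mid Z,A,A')$, and let $I$ be the indicator of $g(Z,A')\le g(Z,A)$. By the symmetry between $A$ and $A'$,
\[ \E[\phi(Z,A)I]\ge\E[\phi(Z,A)\phi(Z,A')I]\ge\tfrac12\E[\phi(Z,A)\phi(Z,A')]=\tfrac12\E[\P(F\mid Z)^2]\ge\tfrac12\P(F)^2. \qedhere \]
\end{proof}

\subsection{Sampling a random path in $\Gamma$}

From now on, the letters $u$ and $v$ denote vertices of $X$ and $Y$, respectively.

\begin{defn}[Steps]
An \emph{$X$-step} from an edge $uv$ of $G$ produces an edge $u'v'$ by choosing $u'\in N(v)$ uniformly at random and then $v'\in N(u,u')$ uniformly at random. A \emph{$Y$-step} chooses $v'\in N(u)$ and then $u'\in N(v,v')$ in the same way.
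\end{defn}

An $X$-step moves from $uv$ to an edge $u'v'$ with probability $1/(d\cdot d_G(u,u'))$ if $uv',u'v\in E(G)$, and with probability zero otherwise. This is symmetric in the two edges, so a step from a uniformly random edge produces a uniformly random edge. These remarks and the next lemma also hold for $Y$-steps, with the two sides exchanged.

\begin{lemma}\label{lem:step}
Let $uv$ be a uniformly random edge of $G$, and let $u'v'$ be obtained from it by an $X$-step. Given these edges, let $v''$ be uniform in $N(u)$. Then whp
\[ \mathrm{(i)}\ \ d_G(u,u')\ge\lambda/\omega,\qquad \mathrm{(ii)}\ \ p(v'\mid u,v)\le d^{-1/2},\qquad \mathrm{(iii)}\ \ d_G(v,v',v'')\le2\ell. \]
\end{lemma}
\begin{proof}
Each of the $n^2$ values of $(u,u')$ has probability $d_G(u,u')/(nd^2)$, so (i) fails with probability at most $1/\omega$.

Now fix $K$, and suppose that to each edge $uv$ we assign a set $A(uv)\subseteq N(u)$ of size at most $K\sqrt d$. We claim that
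\begin{equation}\label{eq:small}
\P\big(v'\in A(uv)\big)=o(1).
\end{equation}
Given $uv$, at most $2d$ values of $u'v'$ have $u'=u$ or $v'=v$. Every other value is an edge of $L(uv)$, and by Lemma~\ref{lem:link}(i) only $O(d)$ of these meet $A(uv)$. Each value satisfying (i) has conditional probability at most $\omega/(d\lambda)$. So the probability in~\eqref{eq:small} is at most $1/\omega+O(\omega/\lambda)=o(1)$.

To get (ii), apply~\eqref{eq:small} to the set of values of $v'$ whose conditional probability given $uv$ exceeds $d^{-1/2}$.

For (iii), fix $\varepsilon>0$. Let $A(uv)$ consist of $v$ and all vertices of $N(u)\setminus\{v\}$ which lie in at least $\varepsilon d$ heavy pairs of $L(uv)$. By Lemma~\ref{lem:link}, the set $N(u)\setminus\{v\}$ contains at most $e(L(uv))=O(d^{3/2})$ heavy pairs, so $|A(uv)|=O(\sqrt d/\varepsilon)$. Hence whp $v'\notin A(uv)$. In that case, with conditional probability at least $1-\varepsilon-2/d$, we have $v''\notin\{v,v'\}$ and the pair $\{v',v''\}$ is not heavy. Then $v,v',v''$ have at most $2\ell-1$ common neighbours other than $u$. As $\varepsilon$ was arbitrary, (iii) follows.
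\end{proof}

Let $e_1$ be a uniformly random edge of $G$, and obtain $e_2,e_3,e_4$ from it by an $X$-step, a $Y$-step and an $X$-step, in this order. Write $e_i=u_iv_i$ and
\[ c_1=d_G(u_1,u_2),\qquad c_2=d_G(v_2,v_3),\qquad c_3=d_G(u_3,u_4). \]
The possible outcomes are exactly those in which $u_iv_j\in E(G)$ whenever $|i-j|\le1$, and
\begin{equation}\label{eq:law}
p(e_1,e_2,e_3,e_4)=\frac{1}{nd^4c_1c_2c_3}.
\end{equation}
This distribution is invariant under the \emph{reversal} $i\mapsto5-i$. In particular, given $e_2,e_3,e_4$, the edge $e_1$ is distributed as an $X$-step from $e_2$.

\begin{claim}\label{cl:typical}
Whp $e_1e_2e_3e_4$ is a proper path in $\Gamma$, we have $c_1,c_2\ge\lambda/\omega$, and
\[ d_G(v_1,v_2,v_3)\le2\ell,\qquad d_G(u_1,u_2,u_3)\le2\ell. \]
\end{claim}
\begin{proof}
Each $e_i$ is uniformly distributed, so Lemma~\ref{lem:step} applies to every step. By part (ii), whp both ends of $e_{i+1}$ take values whose conditional probability given $e_1,\dots,e_i$ is at most $d^{-1/2}$. The probability that such a value repeats an earlier vertex is $O(d^{-1/2})$. So whp all eight vertices are distinct. Part (i) gives the bounds on $c_1$ and $c_2$. The last two bounds follow from part (iii), applied to the $X$-step from $e_2$ to $e_1$ with the extra vertex $v_3\in N(u_2)$, and to the $Y$-step from $e_2$ to $e_3$ with the extra vertex $u_1\in N(v_2)$.
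\end{proof}

Let $E$ be the event that
\[ d_G(v_1,v_3)\le c_2\qquad\text{and}\qquad d_G(v_2,v_4)\le c_2. \]
The reversal exchanges these two inequalities, so it preserves $E$.

\begin{claim}\label{cl:E}
We have $\P(E)\ge1/8$.
\end{claim}
\begin{proof}
Given $Z=(u_1,u_2,v_3)$, the vertices $v_1$ and $v_2$ are independent and uniform in $N(u_1,u_2)$. Moreover, the conditional distribution of $v_4$ given $Z,v_1,v_2$ does not depend on $v_1$. We may therefore apply Lemma~\ref{lem:compare} with $A=v_2$, $A'=v_1$, $g(Z,v)=d_G(v,v_3)$ and any event $F$ determined by $v_2,v_3,v_4$. Taking $F$ to be the whole space shows that the first inequality defining $E$ has probability at least $1/2$. By reversal, so does the second. Taking $F$ to be the second inequality now gives $\P(E)\ge1/8$.
\end{proof}

\subsection{Finding paths of every odd length between $e_1$ and $e_4$}

We now show that on the event $E$ the ends of the random path can be joined in many ways.

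\begin{defn}[Connected edges]
A path in $\Gamma$ \emph{avoids} a set $W\subseteq V(G)$ if its internal vertices, viewed as edges of $G$, are disjoint from $W$. Two edges of $G$ are \emph{$(k,s)$-connected} if, for every $W\subseteq V(G)$ with $|W|\le s$, they are joined in $\Gamma$ by a proper path of length $k$ which avoids $W$.
\end{defn}

Note that $(k,s)$-connected edges are disjoint whenever $k\ge1$.

\begin{claim}\label{cl:spread}
Each of $u_2,v_2,u_3,v_3$ is spread given $(e_1,e_4)$ on $E$.
\end{claim}
\begin{proof}
By reversal, it suffices to consider $u_2$ and $v_2$. Given $(e_1,u_2,e_4)$, reveal the remaining vertices in the order
\[ v_2\in N(u_1,u_2),\qquad u_3\in N(v_2,v_4),\qquad v_3\in N(u_3,u_4). \]
Three applications of Lemma~\ref{lem:count}, together with~\eqref{eq:law}, show that whp on $E$,
\[ p(e_1,u_2,e_4)\le\frac{\omega^3\,c_1\,d_G(v_2,v_4)\,c_3}{nd^4c_1c_2c_3}\le\frac{\omega^3}{nd^4}. \]
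Given $(e_1,v_2,e_4)$, we reveal instead
\[ u_3\in N(v_2,v_4),\qquad v_3\in N(u_3,u_4),\qquad u_2\in N(v_1,v_2,v_3). \]
Using also Claim~\ref{cl:typical}, we find that whp on $E$,
\[ p(e_1,v_2,e_4)\le\frac{\omega^3\,d_G(v_2,v_4)\,c_3\,d_G(v_1,v_2,v_3)}{nd^4c_1c_2c_3}\le\frac{2\ell\omega^3}{nd^4}. \]
Finally, $(e_1,e_4)$ has at most $n^2d^2$ values, so Lemma~\ref{lem:count} with $Z$ constant gives $p(e_1,e_4)\ge1/(\omega n^2d^2)$ whp. Hence, for $w\in\{u_2,v_2\}$, whp on $E$ we have
\[ p(w\mid e_1,e_4)\le 2\ell\omega^4/\lambda\le2\ell\omega^{-4}=o(1). \qedhere \]
\end{proof}

\begin{lemma}[Main lemma]\label{lem:main}
For every fixed odd $k\ge3$ and every fixed $s$, whp on $E$ the edges $e_1$ and $e_4$ are $(k,s)$-connected.
\end{lemma}
\begin{proof}
We use induction on $k$. Let $E'$ be the set of outcomes in $E$ for which $e_1e_2e_3e_4$ is a proper path, so that $\P(E\setminus E')=o(1)$. The case $k=3$ follows from Claim~\ref{cl:spread} and Lemma~\ref{lem:avoid}, applied with $Z=(e_1,e_4)$, the event $E'$ and the vertices $u_2,v_2,u_3,v_3$.

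Assume that the statement holds for $k$ and all $s$. Let $F$ be the set of outcomes in $E'$ for which $e_1$ and $e_4$ are $(k,s+4)$-connected. Then $\P(E\setminus F)=o(1)$. Given $(e_1,e_3)$, the edge $e_4$ is an $X$-step from $e_3$, so both of its ends are spread given $(e_1,e_3)$ by Lemma~\ref{lem:step}(ii). By Lemma~\ref{lem:avoid}, the following holds whp on $F$. For every set $W$ of at most $s+2$ vertices, there is an outcome $(e_1,e_2',e_3,e_4')\in F$ with $e_4'\cap W=\emptyset$. Take a proper path of length $k$ from $e_1$ to $e_4'$ which avoids $W\cup e_3$, and append $e_3$. Since $e_1,e_3,e_4'$ are pairwise disjoint, the result is a proper path, and it avoids $W$. Thus, whp on $E$, the edges $e_1$ and $e_3$ are $(k+1,s+2)$-connected.

Now let $F'$ be the set of outcomes in $E'$ with this last property. By Claim~\ref{cl:spread} and Lemma~\ref{lem:avoid}, the following holds whp on $F'$. For every set $W$ of at most $s$ vertices, there is an outcome $(e_1,e_2',e_3',e_4)\in F'$ with $e_3'\cap W=\emptyset$. Take a proper path of length $k+1$ from $e_1$ to $e_3'$ which avoids $W\cup e_4$, and append $e_4$. This shows that, whp on $E$, the edges $e_1$ and $e_4$ are $(k+2,s)$-connected.
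\end{proof}

\subsection{Constructing a proper cycle of length $\ell$}

The next lemma carries out the change of parity. The case $j=3$ will be used in Section~\ref{sec:short}.

\begin{lemma}\label{lem:close}
Let $j\in\{3,4\}$, and let $a,b\ge2$ satisfy $a+b+3=\ell$. Suppose that, with probability at least $1/9$, the edges $e_1$ and $e_j$ are both $(a,2\ell)$-connected and $(b,2\ell)$-connected. Then $\Gamma$ contains a proper cycle of length $\ell$.
\end{lemma}
\begin{proof}
Let $F$ be the event that $e_1$ and $e_j$ are connected in both ways, $e_1e_2e_3e_4$ is a proper path, and $c_1\ge\lambda/\omega$. By Claim~\ref{cl:typical}, $\P(F)\ge1/10$. So there are edges $f$ and $z$, necessarily disjoint, with $\P(F\mid e_2=f,\ e_j=z)\ge1/10$. Let $S$ be the set of values taken by $e_1$ on outcomes in $F$ with $e_2=f$ and $e_j=z$. Every member of $S$ is an edge of $L(f)$ which is both $(a,2\ell)$-connected and $(b,2\ell)$-connected to $z$, and hence is disjoint from $z$.

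Given $e_2=f$ and $e_j=z$, the edge $e_1$ is an $X$-step from $f$, so each member of $S$ has conditional probability at most $\omega/(d\lambda)$. Therefore $|S|\ge d\lambda/(10\omega)\ge10d$. As $L(f)$ has fewer than $2d$ vertices, the graph formed by $S$ has a subgraph of minimum degree at least five, and so it contains a path $x_1\dots x_6$.

By Lemma~\ref{lem:switch}, there is a proper path $P$ of length three from $x_1x_2$ to $x_5x_6$ which uses neither end of $z$. Choose a proper path $Q$ of length $a$ from $x_1x_2$ to $z$ which avoids the eight vertices of $G$ used by $P$. Then choose a proper path $R$ of length $b$ from $x_5x_6$ to $z$ which avoids the at most $2\ell$ vertices of $G$ used by $P$ and $Q$. The union of $P$, $Q$ and $R$ is a proper cycle of length $\ell$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:prism}]
Only the upper bounds need proof. Take $\alpha=1/2$. It suffices to find a proper cycle of length $\ell$ in $\Gamma$, as this contradicts the assumption that $G$ is $B_\ell$-free.

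If $\ell\ge9$ is odd, then $\ell-6$ is odd and at least $3$. By Claim~\ref{cl:E} and Lemma~\ref{lem:main}, we can apply Lemma~\ref{lem:close} with $j=4$, $a=3$ and $b=\ell-6$.

If $\ell\ge6$ is even, then $\ell-3$ is odd and at least $3$. By Claims~\ref{cl:typical} and~\ref{cl:E} and Lemma~\ref{lem:main}, there is a proper path $e_1e_2e_3e_4$ whose ends are $(\ell-3,4)$-connected. A proper path of length $\ell-3$ from $e_1$ to $e_4$ which avoids $e_2\cup e_3$ completes the cycle.
\end{proof}

\section{Proof of Theorem~\ref{thm:short}}\label{sec:short}

We keep the setting of Section~\ref{sec:proof}. For $\ell=7$, the additional edges allow us to work with paths of length two.

\begin{proof}[Proof of the bound for $\Cd{14}$]
Take $\ell=7$ and $\alpha=3/5$, so that $d^5/n^3=\omega^{20}$. By Claim~\ref{cl:typical}, whp
\[ p(e_1,e_2,e_3)=\frac1{nd^3c_1c_2}\le\frac{\omega^2}{nd^3\lambda^2}. \]
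Let $w$ be $u_2$ or $v_2$. Given $(e_1,w,e_3)$, the other end of $e_2$ lies in $N(u_1,u_2,u_3)$ or $N(v_1,v_2,v_3)$, respectively, and whp this set has size at most $2\ell$. By Lemma~\ref{lem:count}, whp $p(e_1,w,e_3)\le2\ell\omega^3/(nd^3\lambda^2)$ and $p(e_1,e_3)\ge1/(\omega n^2d^2)$. Hence whp
\[ p(w\mid e_1,e_3)\le2\ell\omega^4n^3/d^5=o(1). \]
Apply Lemma~\ref{lem:avoid} with $Z=(e_1,e_3)$ to the event that $e_1e_2e_3e_4$ is a proper path. It shows that whp $e_1$ and $e_3$ are $(2,2\ell)$-connected. Lemma~\ref{lem:close} with $j=3$ and $a=b=2$ now gives a copy of $B_7$, a contradiction.
\end{proof}

For $\ell=5$, we count the pairs of edges to which Lemma~\ref{lem:switch} applies. Recall that a heavy pair now has at least $10$ common neighbours. Call an ordered pair $(g,h)$ of edges \emph{good} in a link $L$ if $L$ contains a path $x_1\dots x_6$ with $g=x_1x_2$ and $h=x_5x_6$ such that neither $\{x_1,x_5\}$ nor $\{x_2,x_6\}$ is heavy in $L$.

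\begin{lemma}\label{lem:good}
There are absolute constants $c,K>0$ such that the following holds. If $L$ is a link in a $B_5$-free, $d$-regular bipartite graph and $e(L)\ge Kd$, then at least $c\,e(L)^4/d^3$ pairs are good in $L$.
\end{lemma}
\begin{proof}
Let $\delta=e(L)/(4d)$. Repeatedly deleting vertices of degree less than $\delta$ leaves a subgraph $L'$ with $m\ge e(L)/2$ edges and minimum degree at least $\delta$. Below, degrees refer to $L'$ and heaviness refers to $L$. Let $x_1\dots x_6$ be a stationary simple random walk on $L'$. Then each $(x_i,x_{i+1})$ is uniform among the $2m$ directed edges, and the reversed walk has the same distribution.

Call the walk \emph{clean} if its vertices are distinct and no pair $\{x_i,x_{i+2}\}$ is heavy. A vertex is repeated with probability $O(1/\delta)$. By Lemma~\ref{lem:link}(ii), only $O(m)$ walks of length two join a heavy pair, and each of them occurs in a given position with probability at most $1/(2m\delta)$. So the walk is clean with probability $1-O(1/\delta)$.

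Let $D$ be the event that $\deg x_5\le\deg x_3$ and $\deg x_2\le\deg x_4$. The first inequality has probability at least $1/2$ by symmetry. Lemma~\ref{lem:compare} with $Z=x_3$, $A=x_4$ and $A'=x_2$ then gives $\P(D)\ge1/8$.

Let $t(x)$ be the number of heavy pairs containing $x$. By Lemma~\ref{lem:link}(ii), $\sum_xt(x)\le4e(L)\le8m$. Condition on values of $x_3,x_4,x_5$ with $\deg x_5\le\deg x_3$. If $y\ne x_3$ and $\{y,x_3\}$ is not heavy, then $x_1=y$ with probability at most $10/(\delta\deg x_3)\le10/(\delta\deg x_5)$. So the probability that $D$ holds, the walk is clean and $\{x_1,x_5\}$ is heavy is at most
\[ \sum_{x\in V(L')}\frac{\deg x}{2m}\cdot\frac{10\,t(x)}{\delta\deg x}\le\frac{40}{\delta}. \]
By reversal, the same bound holds for $\{x_2,x_6\}$. Hence, if $K$ is large, then with probability at least $1/9$ the walk is clean and $(x_1x_2,x_5x_6)$ is good.

Now fix $x_1,x_2,x_5,x_6$. In a clean walk there are at most $\deg x_5$ choices for $x_4$, and then at most $10$ choices for $x_3$. Each such walk has probability at most $1/(2m\delta^3\deg x_5)$, so together they have probability at most $5/(m\delta^3)$. An ordered pair of edges arises from at most two quadruples $(x_1,x_2,x_5,x_6)$. Thus there are at least $m\delta^3/90$ good pairs, as required.
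\end{proof}

\begin{proof}[Proof of the bound for $\Cd{10}$]
Take $\ell=5$ and $\alpha=5/8$. The average codegree of two distinct vertices of $X$ is $d(d-1)/(n-1)=(1+o(1))\lambda$. Summing over ordered pairs and using convexity,
\[ \sum_{f\in E(G)}e(L(f))=\sum_{u\ne u'}d_G(u,u')\big(d_G(u,u')-1\big)\ge(1-o(1))\,nd\cdot d\lambda. \]
Links with fewer than $Kd$ edges contribute a negligible part of this sum. By Lemma~\ref{lem:good} and convexity, there are $\Omega(nd\cdot d\lambda^4)$ triples $(f,g,h)$ such that $(g,h)$ is good in $L(f)$. There are at most $n^2d^2$ pairs $(g,h)$, and $\lambda^4/n=d^8/n^5\to\infty$. So for some pair $(g,h)$, the set $T$ of edges $f$ such that $(g,h)$ is good in $L(f)$ has size greater than $80$.

No vertex lies in more than $10$ edges of $T$. Indeed, suppose by symmetry that $y\in Y$ and that $w_1y,\dots,w_{11}y\in T$ are distinct. Then $w_2,\dots,w_{11}$ are common neighbours in $L(w_1y)$ of the two ends of $g$ and $h$ which lie in $Y$. These ends form a heavy pair, contrary to the definition of a good pair.

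Lemma~\ref{lem:switch}, applied in the link of any edge of $T$, gives a proper path of length three from $g$ to $h$. It uses eight vertices of $G$, so some $f'\in T$ contains none of them. As $f'$ is adjacent in $\Gamma$ to both $g$ and $h$, we obtain a proper cycle of length five, a contradiction.
\end{proof}

\section{Concluding remarks}\label{sec:concluding}

We have shown that $\ex(n,B_\ell)=\Theta(n^{3/2})$ for $\ell=6$ and for all $\ell\ge8$. Since $B_3=K_{3,3}$, the order of magnitude is now known except when $\ell\in\{4,5,7\}$. The graph $B_4$ is the cube, for which Erd\H{o}s and Simonovits~\cite{ES} proved the upper bound $O(n^{8/5})$. In the other two cases, a gap remains between Theorem~\ref{thm:short} and the lower bound $\Omega(n^{3/2})$.

\begin{problem}
Do $\Cd{10}$ and $\Cd{14}$ have extremal number $O(n^{3/2})$?
\end{problem}

Our argument stops at $\ell=9=3+3+3$ for the following reason. To reach $\ell=7$ through Lemma~\ref{lem:close}, one needs to reroute paths of length two in $\Gamma$. If $G$ has degree $O(\sqrt n)$ and bounded codegrees, then $\Gamma$ has only $O(n^{5/2})$ such paths, while there are of order $n^3$ pairs of edges. So counting no longer forces two of these paths to have the same ends.

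Finally, the constants in Theorems~\ref{thm:main} and~\ref{thm:prism} depend on $\ell$. It would be interesting to know whether a single constant works for all $\ell\ge8$ once $n$ is large in terms of $\ell$.

\end{document}
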